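# Consistent reconstruction of level sets from two X-ray projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the recovery of a shape of unknown topology from two X-ray projections. Such data do not determine every smooth shape. We show that they determine almost every shape drawn from a Whittle–Matérn level set prior of smoothness $\alpha>1$, in the sense that the forward map is injective on an explicit class of full prior measure. This holds in every dimension $d\ge2$, for any two transversal parallel or cone beam views, and with Hölder stability on sets of large prior mass. Consequently, the posterior distribution contracts at a polynomial rate in the small noise limit while the number of views remains two. The interface is determined even when both phases have unknown smooth densities. The proof locates the interface by correlating the small-scale increments of the two projections.

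## 1. Introduction

Finitely many X-ray projections do not determine a general density [1]. Reconstruction from few views therefore relies on prior information, often that the object consists of two materials. In the Bayesian approach this can be expressed by a level set prior, under which the object is the excursion set of a Gaussian field [2]. Afkham, Dong and Hansen [3] use such priors for X-ray tomography with few angles and prove well-posedness results. Well-posedness leaves a basic question open: *if the noise tends to zero and the views are kept fixed, does the posterior concentrate at the true shape?*

The classical theory suggests that it does not. Lorentz [4] characterized the planar sets determined by two projections, and this class is very restrictive. The positive results of geometric tomography [5] mainly concern convex bodies. Four suitable directions determine every planar convex body [6], two directions determine most of them in the Baire sense [7], and consistent reconstruction from four noisy projections is possible [8].

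For nonconvex images, the recovery guarantees of [9] require a number of views that grows with the sparsity. The experiments of [10] on binary images indicate a number proportional to the amount of boundary. To our knowledge, no earlier result recovers random shapes of unbounded complexity from a fixed number of views.

Posterior consistency in nonlinear inverse problems is usually obtained by combining convergence on the forward level with a conditional stability estimate [11, 12]. Afkham, Knudsen, Rasmussen and Tarvainen [13] do this for push-forward priors, including smoothed level set priors. We use their device of formulating error and stability for the image, so that the parametrization need not be injective. However, stability on a whole ball of level set functions is false for two views, see Proposition 5.2. The main task is to find a smaller set that carries the prior and on which stability holds.

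Our contributions are the following.

- We construct a class of level set functions of full prior measure on which two views determine the shape, with a Hölder estimate (Theorem 3.1). The views may be arbitrarily close, and no bound is imposed on the number of components or holes.
- We deduce polynomial contraction of the posterior and convergence of its mean at almost every truth (Theorem 3.2). This answers the question above in the almost sure sense.
- We show that the interface is determined even if the background and the contrast are unknown smooth functions (Theorem 5.1).
- We show that one view does not suffice in general, and that the restriction to a class of full measure cannot be dropped (Proposition 5.2).

The mechanism is as follows. A small fluctuation of the interface at a point $x$ changes both projections, at the two rays through $x$. Fluctuations at separated points are almost uncorrelated. Hence the increments of the two projections at these rays are correlated when $x$ lies on the interface, and not otherwise. Estimating local structure from increments of one Gaussian sample is a known technique [14, 15], and single realizations have been used in inverse scattering [16]. Here the increments identify which rays of the two views meet on the interface.

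Section 2 describes the model. Section 3 states the main results and contains the probabilistic arguments. Section 4 proves the stability estimate. Section 5 treats unknown densities and the limits of the result, and Section 6 concludes.

We write $|\cdot|$ for Euclidean norm, length and volume. The notation $\lesssim$ hides constants depending on the dimension, the views and the prior. The letter $C$ is reserved for exponents that depend only on $d$ and $\alpha$, and it may change from line to line.

## 2. The Bayesian approach to tomography with two views

### 2.1. Forward map

Let $D\subset\mathbb R^d$, $d\geq2$, be the open unit ball, and let $B$ be the closed ball of radius $2$. A *view* is a unit vector field of one of the forms

$$e(x)=u\quad\text{(parallel beam)},\qquad e(x)=\frac{x-p}{|x-p|},\quad |p|>1\quad\text{(cone beam)}.$$

The *ray* through $x\in D$ is $\ell(x)=\overline D\cap(x+\mathbb Re(x))$, and the X-ray of a function $\gamma$ is

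$$X\gamma(x)=\int_{\ell(x)}\gamma .$$

It is constant on rays. We therefore also regard it as a function on the detector $\Gamma$, which is $u^\perp$ or $S^{d-1}$. Cartesian or polar coordinates give

$$\|X\gamma\|_{L^2(D)}\lesssim\|X\gamma\|_{L^2(\Gamma)}\lesssim\|\gamma\|_{L^2(D)},\qquad \int_D|\gamma|\lesssim\int_\Gamma X|\gamma|. \tag{1}$$

We fix two views $e_1,e_2$ that are linearly independent at every point of $\overline D$. This covers any two distinct parallel directions, and any two sources whose connecting line misses $\overline D$. We write $\ell_i$, $X_i$, $\Gamma_i$ for the associated objects and $\partial_i=e_i\cdot\nabla$. The forward map is

$$\mathcal G\gamma=(X_1\gamma,X_2\gamma)\in\mathcal Y:=L^2(\Gamma_1)\times L^2(\Gamma_2),$$

and $\|\cdot\|$ denotes the norm of $\mathcal Y$.

### 2.2. Level set prior

For $\theta\in C^1(B)$ put

$$\Omega_\theta=\{x\in D:\theta(x)>0\},\qquad\Phi(\theta)=\mathbf 1_{\Omega_\theta}.$$

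The prior $\Pi$ is the law of $\theta=m+W$. Here $m\in C^\infty(\mathbb R^d)$, and $W$ is the centred stationary Gaussian field with spectral density

$$\sigma^2(\tau^2+|\xi|^2)^{-\alpha-d/2},\qquad \sigma,\tau>0,\quad\alpha>1.$$

Its covariance $\mathsf k(x)$ is a positive multiple of $|\tau x|^\alpha\mathcal K_\alpha(|\tau x|)$, where $\mathcal K_\alpha$ is the modified Bessel function [17].

Let $r=\lceil\alpha\rceil+1$, and let $\Delta_w^r$ be the $r$-th forward difference with step $w$. We use the following standard properties.

- **(M1)** For noninteger $a<\alpha$, the norm $\|W\|_{C^a(B)}$ has finite moments of all orders.
- **(M2)** $|w|^{2\alpha}\lesssim\mathbb E(\Delta^r_wW(x))^2\lesssim|w|^{2\alpha}$ for $|w|\le1$.
- **(M3)** $\mathsf k$ is positive and $C^1$, it is smooth away from $0$, and $|\nabla^{2r}\mathsf k(x)|\lesssim|x|^{2\alpha-2r}$ for $0<|x|\le4$.
- **(M4)** The Gaussian vector $(W(x),\nabla W(x))$ is nondegenerate.

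Property (M1) follows from the Kolmogorov and Fernique theorems, (M2) and (M4) from the spectral representation, and (M3) from the series for $\mathcal K_\alpha$.

### 2.3. Posterior distribution

We observe

$$Y_n=\mathcal G\Phi(\theta)+n^{-1/2}\xi, \tag{2}$$

where $\xi$ is white noise in $\mathcal Y$. The posterior is

$$d\Pi(\theta\mid Y_n)\propto\exp\Big(n\langle Y_n,\mathcal G\Phi(\theta)\rangle-\tfrac n2\|\mathcal G\Phi(\theta)\|^2\Big)\,d\Pi(\theta).$$

The posterior mean of the image is $\bar\gamma_n=\mathbb E[\Phi(\theta)\mid Y_n]$. We write $\mathbb E_{\theta_0}$ for expectation when (2) holds with $\theta=\theta_0$.

## 3. Posterior consistency from two views

We first fix some numbers that depend only on $\alpha$. Choose a noninteger $a\in(1,\alpha)$ so close to $\alpha$ that $\mu:=\min(a-1,1)$ satisfies $a+\mu>\alpha$. Then choose $\kappa\in(0,1/4]$ with

$$(1-\kappa)(a+\mu)\ge\alpha+\kappa, \tag{3}$$

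and put $\omega=\kappa/(24r)$. The norm of $C^a(B)$ is taken to dominate $\sup|\theta|$ and $\sup|\nabla\theta|$.

For $h>0$ let $M=\lceil h^{-\kappa}\rceil$. Define the vector of normalized increments

$$\mathsf D_hf(x,v)=\big(h^{-\alpha}\Delta^r_{hv}f(x+jhv)\big)_{j=0}^{M-1}\in\mathbb R^M .$$

On $\mathbb R^M$ we use the inner product $\langle y,z\rangle_M=M^{-1}\sum_jy_jz_j$ and its norm $|\cdot|_M$.

**Condition R** (regular rays). A ray $\ell$ of either view is *$\beta$-regular* for $\theta$ if:

- **(R1)** $|\ell|\ge2\beta$;
- **(R2)** $|\theta|\ge\beta$ at both endpoints of $\ell$;
- **(R3)** $|\theta|+|\partial_j\theta|\ge\beta$ on $\ell$, for both $j=1,2$;
- **(R4)** $\big||\ell\cap\Omega_\theta|-|\ell|/2\big|\ge\beta$.

Let $N_i(\theta,\beta)$ be the set of $x\in D$ for which $\ell_i(x)$ is not $\beta$-regular.

**Condition T** (typical level set functions). For $0<\delta\le\delta_0$, with $\delta_0$ small, let $\mathcal T_\delta$ be the set of $\theta$ with the following properties.

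- **(T1)** $\|\theta\|_{C^a(B)}\le1/\delta$.
- **(T2)** $|N_i(\theta,\beta)|\le\beta^{\mu/4}$ for $i=1,2$ and all $0<\beta\le\delta$.
- **(T3)** Let $h\le\delta$ be a power of $2$, and put $\eta=h^\omega$. For all $x,x'\in\overline D$ and $\eta\le|v|,|v'|\le1/\eta$,

$$\delta|v|^\alpha\le|\mathsf D_h\theta(x,v)|_M\le\delta^{-1}|v|^\alpha, \tag{4}$$

$$|\langle\mathsf D_h\theta(x,v),\mathsf D_h\theta(x',v')\rangle_M|\le h^{\kappa/4}\qquad\text{if }|x-x'|\ge\eta. \tag{5}$$

The sets $\mathcal T_\delta$ are Borel in $C^1(B)$ and increase as $\delta$ decreases. Put $\mathcal T=\bigcup_\delta\mathcal T_\delta$. These sets do not depend on $m$, $\sigma$ or $\tau$.

**Theorem 3.1.** *There are $K=K(d,\alpha)$ and $\delta_0=\delta_0(d,\alpha,e_1,e_2)>0$ such that the following hold for $0<\delta\le\delta_0$.*

1. *$\Pi(\mathcal T_\delta^c)\lesssim\delta^{\mu/4}$. In particular, $\Pi(\mathcal T)=1$.*
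2. *For all $\theta,\theta'\in\mathcal T_\delta$,*

$$\|\mathcal G\Phi(\theta)-\mathcal G\Phi(\theta')\|\ge\min\big(\delta,\ |\Omega_\theta\triangle\Omega_{\theta'}|\big)^K. \tag{6}$$

*Thus two X-rays determine $\Omega_\theta$, up to a null set, among the shapes generated by $\mathcal T$.*

*Proof.* By (M1), Condition (T1) fails with probability $\lesssim\delta$. Part 1 then follows from Lemmas 3.3 and 3.4 below. Part 2 is proved in Section 4.3. ∎

Since $m$ is arbitrary, any smooth level set function enters $\mathcal T$ almost surely after a Matérn perturbation of arbitrarily small amplitude. The stability estimate gives the statistical result.

**Theorem 3.2.** *There is $\nu=\nu(d,\alpha)>0$ such that, for $\Pi$-almost every $\theta_0$, there is $A(\theta_0)<\infty$ with*

$$\mathbb E_{\theta_0}\|\bar\gamma_n-\Phi(\theta_0)\|_{L^2(D)}\le A(\theta_0)n^{-2\nu},$$

$$\mathbb E_{\theta_0}\Pi\big(|\Omega_\theta\triangle\Omega_{\theta_0}|>n^{-\nu}\mid Y_n\big)\le A(\theta_0)n^{-\nu}$$

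*for all $n$.*

*Proof.* Let $\theta\sim\Pi$, generate $Y_n$ by (2), and put $\gamma=\Phi(\theta)$.

*Step 1: the forward level.* For $|x-y|\le\rho$,

$$\Pr(\gamma(x)\ne\gamma(y))\le\Pr(|\theta(x)|\le\rho^{1/2})+\Pr(|\theta(x)-\theta(y)|>\rho^{1/2})\lesssim\rho^{1/2}.$$

Partition $D$ into $\lesssim\rho^{-d}$ cells of diameter at most $\rho$, and let $V$ be the space of functions constant on each cell. Sampling $\gamma$ at one point of each cell gives $\mathbb E\operatorname{dist}_{L^2}(\gamma,V)^2\lesssim\rho^{1/2}$.

By (1), the projection of $Y_n$ onto $\mathcal GV$ estimates $\mathcal G\gamma$ with mean squared error $\lesssim\rho^{1/2}+\rho^{-d}/n$. The conditional expectation of $\mathcal G\gamma$ given $Y_n$ does at least as well. Let $\theta'$ be a posterior draw, conditionally independent of $\theta$. Taking $\rho=n^{-2/(2d+1)}$ gives

$$\mathbb E\|\mathcal G\Phi(\theta)-\mathcal G\Phi(\theta')\|^2\lesssim n^{-1/(2d+1)}.$$

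*Step 2: stability.* Both $\theta$ and $\theta'$ have law $\Pi$. Theorem 3.1 and Markov's inequality give

$$\mathbb E|\Omega_\theta\triangle\Omega_{\theta'}|\lesssim\delta+\delta^{\mu/4}+\delta^{-2K}n^{-1/(2d+1)}.$$

Choosing $\delta$ as a small negative power of $n$, we obtain $\nu=\nu(d,\alpha)>0$ such that

$$\mathbb E\|\bar\gamma_n-\gamma\|_{L^2(D)}^2=\tfrac12\mathbb E|\Omega_\theta\triangle\Omega_{\theta'}|\lesssim n^{-8\nu}.$$

*Step 3: almost every truth.* Realize $Y_n$ as the average of the first $n$ terms of a sequence of independent observations with unit noise. The average is sufficient, so $(\bar\gamma_n)$ is a martingale in $L^2(D)$. Doob's maximal inequality yields

$$\mathbb E\sup_{n\ge N}\|\bar\gamma_n-\gamma\|_{L^2(D)}^2\lesssim N^{-8\nu}.$$

Summing over dyadic $N$ shows that $\sup_nn^{4\nu}\|\bar\gamma_n-\gamma\|_{L^2(D)}^2$ is integrable. Its conditional expectation given $\theta=\theta_0$ is therefore finite for almost every $\theta_0$. This proves the first bound.

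Since the images take values in $\{0,1\}$,

$$\int|\Omega_\theta\triangle\Omega_{\theta_0}|\,d\Pi(\theta\mid Y_n)=\|\bar\gamma_n-\Phi(\theta_0)\|_{L^1(D)}.$$

The second bound follows by Markov's inequality. ∎

### 3.1. Regular ray condition (T2)

The treatment of (R3) below is a quantitative form of Bulinskaya's argument, see [18].

**Lemma 3.3.** *Condition (T2) fails with probability $\lesssim\delta^{\mu/4}$.*

*Proof.* Points on rays that violate (R1) lie within $\beta^2$ of $\partial D$, so they have volume $\lesssim\beta^2$. Fix a ray $\ell$ satisfying (R1). Then (R2) fails with probability $\lesssim\beta$.

Put $L=\beta^{-\mu/4}$. By (M1), we have $\|\theta\|_{C^a(B)}\le L$ outside an event of probability $\lesssim\beta^{\mu/2}$. Choose $\lesssim1/\beta$ points of $\ell$ that form a $\beta$-net. If $\|\theta\|_{C^a(B)}\le L$ and (R3) fails, then at some net point and for some $j$,

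$$|\theta|\lesssim L\beta,\qquad|\partial_j\theta|\lesssim L\beta^\mu .$$

By (M4), this has probability $\lesssim\beta^{-1}L^2\beta^{1+\mu}=\beta^{\mu/2}$.

For (R4), write $\theta=\mathsf k\,(f+\zeta)$ with $\zeta=W(0)/\mathsf k(0)$. The field $f$ is independent of $\zeta$, and its Lipschitz constant $L_f$ on $\overline D$ has finite mean. Condition on $f$, and put $F(z)=|\ell\cap\{f>-z\}|$.

Suppose that (R4) fails for both $\zeta=z$ and $\zeta=z'>z$. Then $F(z)>0$ and $F(z')<|\ell|$. So $f$ takes on $\ell$ a value greater than $-z$ and a value at most $-z'$. Consequently,

$$(z'-z)/L_f\le F(z')-F(z)<2\beta .$$

Since $\zeta$ has a bounded density, (R4) fails with probability $\lesssim\beta$.

Fubini's theorem now gives $\mathbb E|N_i(\theta,\beta)|\lesssim\beta^{\mu/2}$, and hence

$$\Pr\big(|N_i(\theta,\beta)|>\tfrac12\beta^{\mu/4}\big)\lesssim\beta^{\mu/4}.$$

Sum over dyadic $\beta\le2\delta$, and use that $N_i(\theta,\beta)$ increases with $\beta$. ∎

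### 3.2. Increment condition (T3)

We use the Gaussian case of the Hanson–Wright inequality [19]. If $Z$ is a centred Gaussian vector in $\mathbb R^M$ whose covariance has operator norm at most $\Lambda$, then, with an absolute constant $c>0$,

$$\Pr\big(\big||Z|_M^2-\mathbb E|Z|_M^2\big|>t\big)\le2\exp\big(-cM\min(t^2/\Lambda^2,\,t/\Lambda)\big). \tag{7}$$

**Lemma 3.4.** *Condition (T3) fails with probability $\lesssim\delta$.*

*Proof.* We may assume that $\delta$ is small in terms of $\Pi$. Fix $h\le\delta$ and admissible $x,x',v,v'$. Put $Z=\mathsf D_hW(x,v)$ and $Z'=\mathsf D_hW(x',v')$. By (M2), $\mathbb E|Z|_M^2$ is comparable to $|v|^{2\alpha}$.

We have

$$\Delta_w^rf(y)=\int_{[0,1]^r}(w\cdot\nabla)^rf\big(y+(t_1+\dots+t_r)w\big)\,dt .$$

Apply this to the covariance in both variables. By (M3), two differences supported on segments at distance $\varrho>0$ satisfy

$$|\mathbb E\,\Delta_w^rW(y)\,\Delta^r_{w'}W(y')|\lesssim|w|^r|w'|^r\varrho^{2\alpha-2r}. \tag{8}$$

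Since $2r-2\alpha\ge2$, (8) and (M2) give

$$|\mathbb EZ_jZ_k|\lesssim|v|^{2\alpha}(1+|j-k|)^{-2}.$$

The covariances of $Z$, $Z'$ and $Z\pm Z'$ therefore have operator norm $\lesssim\eta^{-2\alpha}\le h^{-\kappa/12}$.

The segments involved in $Z$ and $Z'$ have length $\lesssim h^{1-\kappa}/\eta$, which is much smaller than $\eta$. If $|x-x'|\ge\eta$, then (8) gives

$$|\mathbb E\langle Z,Z'\rangle_M|\lesssim h^2\eta^{-4r}\le h .$$

Apply (7) to $Z$ and $Z\pm Z'$ with $t=h^{\kappa/3}$. Both $|Z|_M^2$ and $\langle Z,Z'\rangle_M$ are then within $h^{\kappa/3}$ of their means, except with probability $\lesssim\exp(-c'h^{-\kappa/6})$ for some $c'>0$.

Outside an event of probability $\lesssim h$, we have $\|W\|_{C^1(B)}\le1/h$. In that case both statistics are $h^{-C}$-Lipschitz in $(x,v,x',v')$. Take a union bound over nets of the parameter sets with mesh $h^C$ and polynomial cardinality. Outside an event of probability $\lesssim h$, we obtain uniformly

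$$|v|^{2\alpha}\lesssim|Z|_M^2\lesssim|v|^{2\alpha},\qquad|\langle Z,Z'\rangle_M|\lesssim h^{\kappa/3}\quad\text{if }|x-x'|\ge\eta .$$

For the first estimate we used $|v|^{2\alpha}\ge h^{\kappa/12}$, which dominates $h^{\kappa/3}$.

Finally, $|\mathsf D_hm(x,v)|_M\lesssim h^{r-\alpha}\eta^{-r}\le h^{1/2}$, so adding the mean preserves these estimates. They imply (4) and (5) for small $\delta$. Sum the exceptional probabilities over dyadic $h\le\delta$. ∎

## 4. Stability estimate

This section is deterministic. All parameters $\beta,\delta$ are at most $\delta_0$, which is taken small enough to absorb multiplicative constants into powers. We write $O_\beta(t)$ for a quantity bounded by $\beta^{-C}t$.

### 4.1. Increments of an X-ray

**Lemma 4.1.** *Let $\|\theta\|_{C^a(B)}\le1/\beta$, and let $\ell$ be a $\beta$-regular ray. The zeros of $\theta$ on $\ell$ are simple, and their distances from each other and from $\partial D$ are at least $\beta^C$. If $y\in\ell$ and $|\theta(y)|\le\beta^C$, then $\theta$ has a zero on $\ell$ within $2|\theta(y)|/\beta$ of $y$.*

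*Proof.* Let $\ell$ belong to view $i$, and suppose that $y\in\ell$ satisfies $|\theta(y)|\le\beta/4$. By (R2), $y$ is at distance at least $\beta^2/2$ from the endpoints. The product of these two distances is $1-|y|^2$, which gives the distance from $\partial D$.

By (R3), $|\partial_i\theta(y)|\ge3\beta/4$. By Hölder continuity, $|\partial_i\theta|\ge\beta/2$ within distance $\beta^C$ of $y$. Monotonicity on this interval gives the remaining claims. ∎

The next lemma is a pointwise form of paralinearization. It expresses the increments of an X-ray through those of $\theta$ at the crossing points.

**Lemma 4.2.** *Let $\gamma=b+g\Phi(\theta)$, where $\|\theta\|_{C^a(B)}$, $\|b\|_{C^r(B)}$ and $\|g\|_{C^r(B)}$ are at most $1/\beta$. Let $x\in D$ satisfy $\operatorname{dist}(x,\partial D)\ge\beta$. Suppose that $\ell_i(x)$ is $\beta$-regular, and let $x_1,\dots,x_J$ be the zeros of $\theta$ on it.*

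1. *$X_i\gamma$ is $\beta^{-C}$-Lipschitz on the ball of radius $\beta^C$ about $x$.*
2. *Let $v$ be a unit vector whose component orthogonal to $e_i(x)$ has length at least $\beta$. There are vectors $v_k$ with $\beta^C\le|v_k|\le\beta^{-C}$ such that, for $h\le\beta^C$,*

$$\mathsf D_hX_i\gamma(x,v)=\sum_{k=1}^J\frac{g(x_k)}{|\partial_i\theta(x_k)|}\,\mathsf D_h\theta(x_k,v_k)+O_\beta(h^\kappa). \tag{9}$$

*If $x_k=x$ and $v\cdot\nabla\theta(x)=0$, then $v_k=v$.*

*Proof.* Put $F(z,t)=z+te_i(z)$ and $\lambda_k=\partial_i\theta(x_k)$. Lemma 4.1 gives $J\le\beta^{-C}$, and (R3) gives $|\lambda_k|\ge\beta$.

Let $|z-x|\le\beta^C$. The endpoints of $\ell_i(z)$ correspond to the roots of a quadratic equation in $t$. By (R1), these roots are smooth in $z$, with derivatives up to order $r$ bounded by $\beta^{-C}$. By (R2), $\theta$ does not vanish at the endpoints.

By Lemma 4.1 and the implicit function theorem, the zeros of $\theta$ on $\ell_i(z)$ are exactly the points $F(z,t_k(z))$, $k\le J$. Here $F(x,t_k(x))=x_k$ and $\|t_k\|_{C^{1,\mu}}\le\beta^{-C}$. Setting $H(z,t)=\int_0^tg(F(z,t'))\,dt'$, we obtain

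$$X_i\gamma(z)=S(z)-\sum_{k=1}^J\operatorname{sign}(\lambda_k)\,H(z,t_k(z)). \tag{10}$$

The term $S$ contains the X-ray of $b$ and the endpoint contributions, and $\|S\|_{C^r}\le\beta^{-C}$. This proves part 1.

For part 2, restrict to $z_s=x+sv$ with $0\le s\le\rho:=(M+r)h$. Fix $k$, and put $y(s)=F(z_s,t_k(z_s))$ and $v_k=y'(0)$. Then $|v_k|\le\beta^{-C}$ and

$$y(s)=x_k+sv_k+O_\beta(\rho^{1+\mu}). \tag{11}$$

The component of $v_k$ orthogonal to $e_i(x)$ equals that of $v$ for a parallel beam. For a cone beam it is multiplied by $|x_k-p|/|x-p|$. In both cases $|v_k|\ge\beta^C$.

If $x_k=x$, then $v_k-v$ is parallel to $e_i(x)$, and $v_k\cdot\nabla\theta(x)=0$. Since $\lambda_k\ne0$, this proves the last assertion of the lemma.

Write $\theta=P+R$, where $P$ is the Taylor polynomial of degree $\lfloor a\rfloor$ at $x_k$. Within distance $O_\beta(\rho)$ of $x_k$ we have $R=O_\beta(\rho^a)$ and $\nabla R=O_\beta(\rho^{a-1})$. Hence (11) gives

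$$R(y(s))=R(x_k+sv_k)+O_\beta(\rho^{a+\mu}).$$

Let $\tilde t(s)$ solve $P(F(z_s,\tilde t(s)))=0$ with $\tilde t(0)=t_k(x)$. This function is smooth, and its derivatives up to order $r$ are bounded by $\beta^{-C}$. Since $\theta(y(s))=0$, the mean value theorem gives

$$0=\big(\lambda_k+O_\beta(\rho)\big)\big(t_k(z_s)-\tilde t(s)\big)+R(y(s)).$$

As $\mu\le1$, it follows that

$$t_k(z_s)-\tilde t(s)=-\lambda_k^{-1}R(x_k+sv_k)+O_\beta(\rho^{a+\mu}).$$

Near the crossing, $\partial_tH=g(x_k)+O_\beta(\rho)$. The $k$-th summand of (10), with its sign, therefore equals

$$-\operatorname{sign}(\lambda_k)H(z_s,\tilde t(s))+\frac{g(x_k)}{|\lambda_k|}\,(\theta-P)(x_k+sv_k)+O_\beta(\rho^{a+\mu}).$$

Now apply $h^{-\alpha}\Delta_h^r$ in the variable $s$. The first term and $S$ are $C^r$, so they contribute $O_\beta(h^{r-\alpha})=O_\beta(h)$. The polynomial $P$ is annihilated. By (3), the remainder contributes $O_\beta(h^\kappa)$. Summing over $k$ proves (9). ∎

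### 4.2. Correlation of the two views

**Proposition 4.3.** *Let $\theta,\theta'\in\mathcal T_\delta$, $\gamma=b+g\Phi(\theta)$ and $\gamma'=b'+g'\Phi(\theta')$. Assume that $b,g,b',g'$ have $C^r(B)$-norm at most $1/\delta$ and that $|g|\ge\delta$. Suppose that $x_0\in D$ satisfies $\theta(x_0)=0$ and*

$$\operatorname{dist}(x_0,\partial D)\ge\delta,\qquad|\theta'(x_0)|\ge\delta,\qquad|\partial_j\theta(x_0)|\ge\delta\quad(j=1,2). \tag{12}$$

*Then $\|\mathcal G\gamma-\mathcal G\gamma'\|\ge\delta^C$.*

*Proof. Step 1: an interface point with two regular rays.* Choose $\varrho=\delta^C$ so that (12) holds, with $\delta/2$ in place of $\delta$, on the ball of radius $2\varrho$ about $x_0$. The zero set $\Sigma$ of $\theta$ in the ball of radius $\varrho$ is a $C^1$ hypersurface of area at least $\delta^C$.

In the larger ball, $\theta$ is strictly monotone along the rays of both views. The map

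$$\Sigma\times(-\varrho,\varrho)\ni(y,t)\mapsto y+te_i(y)\in D$$

is therefore injective, and its Jacobian is at least $\delta^C$. Membership in $N_i(\theta,\beta)$ depends only on the ray. Hence (T2) shows that $\Sigma\cap N_i(\theta,\beta)$ has area at most $\delta^{-C}\beta^{\mu/4}$. The same bound holds for $\Sigma\cap N_i(\theta',\beta)$.

Take $\beta=\delta^{C_1}$, with $C_1$ large in terms of $d$ and $\alpha$. Then some $x\in\Sigma$ has both of its rays $\beta$-regular for both $\theta$ and $\theta'$.

Let $v$ be a unit tangent vector of $\Sigma$ at $x$. Since $|\partial_i\theta(x)|\ge\delta/2$ and $|\nabla\theta|\le1/\delta$, its component orthogonal to $e_i(x)$ has length at least $\delta^2/4\ge\beta$. Thus Lemma 4.2 applies to both views and both images.

*Step 2: comparison of the correlations.* Let $h$ be a power of $2$ in $[\beta^{C_2},2\beta^{C_2}]$, with $C_2$ to be chosen. Put

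$$U_i=\mathsf D_hX_i\gamma(x,v),\qquad U_i'=\mathsf D_hX_i\gamma'(x,v).$$

For $C_2$ large, all vectors $v_k$ from Lemma 4.2 have length in $[\eta,1/\eta]$, where $\eta=h^\omega$. By (4) and (9), the four vectors $U_i,U_i'$ have norm at most $\beta^{-C}$.

By transversality of the views, points $y_1\in\ell_1(x)$ and $y_2\in\ell_2(x)$ satisfy

$$|y_1-y_2|\ge\beta\max(|y_1-x|,|y_2-x|). \tag{13}$$

Expand $\langle U_1,U_2\rangle_M$ by (9). It is a sum over pairs of zeros of $\theta$, one on each ray. One pair is $(x,x)$, and both of its direction vectors equal $v$. By Lemma 4.1 and (13), every other pair is separated by at least $\beta^C$, which exceeds $\eta$ for $C_2$ large. Therefore (5) gives

$$\langle U_1,U_2\rangle_M=\frac{g(x)^2}{|\partial_1\theta(x)||\partial_2\theta(x)|}\,|\mathsf D_h\theta(x,v)|_M^2+O_\beta(h^{\kappa/4}).$$

By (4), the first term is at least $\delta^6$.

Every zero of $\theta'$ is at distance at least $\delta^2/2$ from $x$. So all pairs of its zeros are separated, and the same expansion gives

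$$\langle U_1',U_2'\rangle_M=O_\beta(h^{\kappa/4}).$$

The exponents in these error terms do not depend on $C_2$. We fix $C_2$ so large that the two inner products differ by at least $\delta^6/2$. The norm bounds then imply $|U_i-U_i'|_M\ge\beta^C$ for some $i$.

*Step 3: the $L^2$ bound.* By the definition of $\mathsf D_h$, there is a point $x+jhv$ with $0\le j\le M+r$ at which

$$|X_i(\gamma-\gamma')|\ge2^{-r}h^\alpha\beta^C\ge\delta^C .$$

By part 1 of Lemma 4.2, half of this lower bound persists on a ball of radius $\delta^C$. The claim follows from (1). ∎

### 4.3. Proof of the estimate (6)

Put $\triangle=\Omega_\theta\triangle\Omega_{\theta'}$. There is nothing to prove if $|\triangle|=0$. Since the classes $\mathcal T_\delta$ are nested, we may decrease $\delta$ and assume $|\triangle|\ge\delta$. We must show that the data differ by at least $\delta^C$.

Let

$$E=\{x\in D:X_1\mathbf 1_\triangle(x)\ge\delta^2\}.$$

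By (1), $|\triangle\setminus E|$ is at most a constant, depending on the view, times $\delta^2$. Hence $|E|\ge\delta/2$. Put $\beta=\delta^{8/\mu}$ and

$$E'=E\setminus\big(N_1(\theta,\beta)\cup N_1(\theta',\beta)\big).$$

By (T2), $|E'|\ge\delta/4$. Let $\delta_1=\beta^{C_3}$, with $C_3$ large in terms of $d$ and $\alpha$. We distinguish two cases.

*Case 1: on some ray $\ell_1(x)$ with $x\in E'$, one of $\theta,\theta'$ has a zero at which the other has modulus at least $\delta_1$.*

By (R3) and Lemma 4.1, this zero satisfies (12) with $\delta_1$ in place of $\delta$, after interchanging $\theta$ and $\theta'$ if necessary. Apply Proposition 4.3 with $b=b'=0$ and $g=g'=1$. The data differ by at least $\delta_1^C$, as required.

*Case 2: there is no such ray.*

Fix $x\in E'$ and put $\ell=\ell_1(x)$. By Lemma 4.1, every zero of either function on $\ell$ lies within $2\delta_1/\beta$ of a zero of the other. The zeros of each function are $\beta^C$-separated, so they are matched in pairs. The intervals between matched zeros have total length at most $\beta^{-C}\delta_1\le\beta$.

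Both functions change sign across each of these intervals. Thus $\theta\theta'$ has one sign on the rest of $\ell$. This sign cannot be positive, because $|\ell\cap\triangle|\ge\delta^2>\beta$. It is therefore negative, and

$$\big||\ell\cap\Omega_\theta|+|\ell\cap\Omega_{\theta'}|-|\ell|\big|\le\beta .$$

Together with (R4), this gives

$$|X_1\Phi(\theta)(x)-X_1\Phi(\theta')(x)|\ge\big|2|\ell\cap\Omega_\theta|-|\ell|\big|-\beta\ge\beta .$$

This holds for every $x\in E'$. Since $|E'|\ge\delta/4$, (1) shows that the data differ by at least $\delta^C$. This completes the proof of Theorem 3.1. ∎

## 5. Unknown densities and limits of the result

### 5.1. Recovery of the interface

Define the interface of $\theta$ by

$$\mathcal I(\theta)=D\cap\overline{\{\theta>0\}}\cap\overline{\{\theta<0\}} .$$

**Theorem 5.1.** *Let $\theta,\theta'\in\mathcal T$ and $b,g,b',g'\in C^r(B)$, with $g$ and $g'$ nowhere zero. If*

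$$\mathcal G\big(b+g\Phi(\theta)\big)=\mathcal G\big(b'+g'\Phi(\theta')\big),$$

*then $\mathcal I(\theta)=\mathcal I(\theta')$.*

*Proof.* Suppose that $y\in\mathcal I(\theta)\setminus\mathcal I(\theta')$. Choose an open ball $V\subset D$ about $y$ that misses $\mathcal I(\theta')$, and consider the rays of the first view that meet $V$. They form a connected family.

The rays meeting $V\cap\{\theta>0\}$ form a nonempty open subfamily, and so do those meeting $V\cap\{\theta<0\}$. These two subfamilies cover the family, because (4) prevents $\theta$ from vanishing on a segment. Hence they intersect in a nonempty open set.

By (T2), this set contains a ray that is $\beta$-regular for both $\theta$ and $\theta'$, for some $\beta>0$. On that ray, $\theta$ has a zero $x_0\in V$, and $\partial_j\theta(x_0)\ne0$ for $j=1,2$. Moreover $\theta'(x_0)\ne0$, since a zero of $\theta'$ on a regular ray is simple and belongs to $\mathcal I(\theta')$.

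Proposition 4.3 now applies with $\delta$ small, and it contradicts the equality of the data. Interchanging $\theta$ and $\theta'$ finishes the proof. ∎

### 5.2. Two obstructions

The second obstruction below is the classical switching construction, see [4, 5].

**Proposition 5.2.**

1. *Suppose that $m$ is constant and only one parallel view is observed. Even without noise, every estimator $\hat\Omega$ satisfies $\mathbb E|\hat\Omega\triangle\Omega_\theta|\ge c_\Pi$, where $c_\Pi>0$.*
2. *Suppose that both views are parallel. With positive prior probability, there is $\theta'\in C^a(B)$ such that $|\Omega_\theta\triangle\Omega_{\theta'}|>0$ and $\mathcal G\Phi(\theta)=\mathcal G\Phi(\theta')$.*

*Proof.* For part 1, let $\varsigma$ be the reflection in $u^\perp$. It preserves the prior and the data. The triangle inequality gives

$$\mathbb E|\hat\Omega\triangle\Omega_\theta|\ge\tfrac12\,\mathbb E|\Omega_\theta\triangle\varsigma\Omega_\theta|>0 .$$

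For part 2, let $u_1,u_2$ be the two directions, and put

$$z_1=0,\qquad z_2=u_1/4,\qquad z_3=u_2/4,\qquad z_4=(u_1+u_2)/4 .$$

With positive probability, $\theta$ has the signs $+,-,-,+$ at these points. On this event, choose $\epsilon$ so that the four balls of radius $\epsilon$ about them are disjoint, lie in $D$, and contain no zero of $\theta$. Set

$$\theta'(x)=\theta(x)\prod_{k=1}^4\big(|x-z_k|^2-\epsilon^2\big).$$

This removes the first and fourth balls from $\Omega_\theta$ and adds the other two. The changes cancel along every line in either direction. ∎

## 6. Conclusions

Two X-ray projections determine almost every shape generated by a Whittle–Matérn level set prior with $\alpha>1$, and the posterior recovers that shape at a polynomial rate. The number of views does not depend on the complexity of the shape. The information comes from the finite smoothness of the interface, whose fluctuations appear in both projections.

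Uniqueness holds within the class $\mathcal T$. By Proposition 5.2, it does not extend to all competitors of the same smoothness, so the prior plays an essential role. The exponents supplied by the proof are far from optimal, and we make no claim about the cost of computing the posterior. The sharp rate and the case $\alpha\le1$ remain open.
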